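\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mR}{\mathbb R}
\newcommand{\mL}{\mathbb L}
\newcommand{\bba}{{\boldsymbol a}}
\newcommand{\bC}{\mathbf C}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cR}{\mathcal R}
\newcommand{\sD}{\mathscr D}
\newcommand{\sF}{\mathscr F}
\newcommand{\sI}{\mathscr I}
\newcommand{\sL}{\mathscr L}
\newcommand{\sS}{\mathscr S}
\newcommand{\dif}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\dv}{\operatorname{div}_v}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\allowdisplaybreaks

\begin{document}

\title[Kinetic SDEs with distributional drifts: a short proof]
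{A short proof of weak well-posedness for kinetic SDEs with subcritical distributional drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Hao and Zhang proved weak well-posedness for the kinetic SDE
$$\dif X_t=V_t\,\dif t,\quad \dif V_t=b(t,X_t,V_t)\,\dif t+\sqrt2\,\dif W_t,$$
when $b$ is a subcritical distribution of anisotropic regularity $\alpha_b\in(-1,0)$, with growth of order $\kappa<1+\alpha_b$ and bounded divergence in $v$. We give a short, self-contained proof of this theorem, including its Krylov and moment estimates, and of their weighted Schauder estimate. The main step is to count the time intervals on which a truncated drift is a small perturbation. The proof needs no paraproducts, no splitting of the drift and no gluing of martingale solutions, and it extends the weighted estimates to all $\kappa<1+\alpha_b$.
\end{abstract}

\maketitle

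\section{Introduction}

Let $d\geq1$ and $T>0$, and let $W$ be a $d$-dimensional Brownian motion. This paper concerns the kinetic equation for $Z=(X,V)$,
\begin{equation}\label{SDE}
\dif X_t=V_t\,\dif t,\quad \dif V_t=b(t,Z_t)\,\dif t+\sqrt2\,\dif W_t,\quad Z_0=z_0=(x_0,v_0)\in\mR^{2d},
\end{equation}
in which $b(t,\cdot)$ is only a distribution. The drift term is given a meaning by mollification. Fix a probability density $\Gamma\in C_c^\infty(\mR^{2d})$, put $\Gamma_n(x,v):=n^{4d}\Gamma(nx,n^3v)$, and write $b_n(t):=b(t)*\Gamma_n$. We use the notion of solution of Chen, Hao and Zhang \cite{CHZ}.

\begin{definition}[Weak solutions]\label{def}
Let $Z$ be a continuous adapted process and $W$ an $\sF_t$-Brownian motion on a stochastic basis $(\Omega,\sF,(\sF_t),\bP)$. The pair $(Z,W)$ is a weak solution of \eqref{SDE} if, for all $t\in[0,T]$,
$$X_t=x_0+\int_0^tV_s\,\dif s,\qquad V_t=v_0+\lim_{n\to\infty}\int_0^tb_n(s,Z_s)\,\dif s+\sqrt2\,W_t,$$
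with the limit existing in $L^2(\Omega)$.
\end{definition}

Our purpose is to give a simpler proof of the two main theorems of \cite{CHZ}.

\subsection{Main results}

Let $\bba:=(3,1)$. For $z=(x,v)$ and $\delta\in\mR$ put
$$|z|_\bba:=|x|^{1/3}+|v|,\quad \jb z:=\big((1+|x|^2)^{1/3}+1+|v|^2\big)^{1/2},\quad \rho_\delta(z):=\jb z^{-\delta}.$$
The weighted anisotropic H\"older spaces $\bC^s_\bba(\rho_\delta)$ are recalled in Section \ref{sec2}. We write $\mL^q_T\mathbb B:=L^q([0,T];\mathbb B)$ and $C_b(\rho_\delta):=\{f:\rho_\delta f\in C_b\}$. Our standing assumption is the following.

\medskip\noindent{\bf (H)} $\alpha_b\in(-1,0)$, $q_b\in(\frac2{1+\alpha_b},\infty]$, $\kappa\in[0,1+\alpha_b)$, and for some $c_b<\infty$,
$$\|b\|_{\mL^{q_b}_T\bC^{\alpha_b}_\bba(\rho_\kappa)}+\|\dv b\|_{\mL^{q_b}_T\bC^{\alpha_b}_\bba(\rho_\kappa)}\leq c_b.$$

A pair $(\alpha,q)$ is called \emph{admissible} if $\alpha\in(-1,\alpha_b]$ and $q\in(\frac2{1+\alpha},q_b]$. Given such a pair and $\delta\in\mR$, we always write
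\begin{equation}\label{exponents}
\beta:=1+\alpha-\frac2q>0,\qquad \mu:=\frac{\kappa|\alpha|}{1+\alpha},\qquad \nu:=\delta+\frac{2\kappa}\beta .
\end{equation}
Note that $\mu+\kappa=\kappa/(1+\alpha)\leq\kappa/\beta$.

\begin{theorem}\label{thmPDE}
Assume {\bf(H)}. Let $(\alpha,q)$ be admissible, $\delta\in\mR$, $\lambda\geq0$ and $f\in\mL^q_T\bC^\alpha_\bba(\rho_\delta)$. Then
\begin{equation}\label{PDE}
\partial_tu=\Delta_vu-v\cdot\nabla_xu-\lambda u+b\cdot\nabla_vu+f,\qquad u(0)=0,
\end{equation}
has exactly one weak solution in $\bigcup_{\eta\in\mR}\mL^\infty_T\bC^1_\bba(\rho_\eta)$. For every $\theta\in[0,2-\frac2q)$,
\begin{equation}\label{schauder}
(1+\lambda)^{\theta/2}\|u\|_{\mL^\infty_T\bC^{1+\beta-\theta}_\bba(\rho_\nu)}\leq C\|f\|_{\mL^q_T\bC^\alpha_\bba(\rho_\delta)},
\end{equation}
where $C$ does not depend on $\lambda$ or $f$.
\end{theorem}

\begin{theorem}\label{thmSDE}
Assume {\bf(H)} and let $z_0\in\mR^{2d}$.

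{\rm(i)} SDE \eqref{SDE} has a weak solution with the following properties. For every admissible $(\alpha,q)$, $\delta\in\mR$, $p\geq2$, $f\in\mL^1_TC_b(\rho_\delta)\cap\mL^q_T\bC^\alpha_\bba(\rho_\delta)$ and $0\leq t_0<t_1\leq T$,
\begin{gather}
\Big\|\int_{t_0}^{t_1}f(t,Z_t)\,\dif t\Big\|_{L^p(\Omega)}\leq C\jb{z_0}^{\delta+\mu}(t_1-t_0)^{\frac{1+\beta}2}\|f\|_{\mL^q_T\bC^\alpha_\bba(\rho_\delta)},\label{krylov}\\
\bE\sup_{t\in[0,T]}\rho_\delta(Z_t)\leq C\rho_\delta(z_0).\label{moment}
\end{gather}
The constants do not depend on $z_0,t_0,t_1$ or $f$.

{\rm(ii)} The law of $(Z,W)$ is unique among the weak solutions that satisfy \eqref{krylov} with $p=2$, $\delta=0$ and some constant, for at least one admissible pair with $\alpha<\alpha_b$ and $q<q_b$.
\end{theorem}

\begin{remark}
These statements contain \cite[Theorems 1.2 and 1.4]{CHZ}. There $\dv b$ is bounded or lies in the unweighted space $\mL^{q_b}_T\bC^{\alpha_b}_\bba$, so {\bf(H)} holds. The weighted estimates of \cite{CHZ} concern $\kappa\leq\frac{1+\alpha_b-2/q_b}{3+\alpha_b-2/q_b}$ and the admissible pairs with $\beta>\frac{2\kappa}{1-\kappa}$, and \eqref{krylov} appears there with the exponent $\nu\geq\delta+\mu$. The uniqueness class of \cite{CHZ} is contained in that of (ii).
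\end{remark}

\begin{remark}
For $\delta=0$, \cite[Theorem 1.4]{CHZ} lets the constant in Krylov's estimate depend on $z_0$. This cannot be avoided if $\kappa>0$. Take $U(r):=(1+r^2)^{\kappa/6}(1-\cos r)$, $b:=-U'(x^1)e_1$ and $z_0:=(2\pi ne_1,0)$. It\^o's formula gives $\bE[U(X^1_t)+\frac12|V^1_t|^2]\leq t$. Hence $X^1_t\to\infty$ and $\cos X^1_t\to1$ in probability as $n\to\infty$. So $\bE\int_0^T\cos(kX^1_t)\,\dif t\to T$ for each $k\in\mathbb N$, whereas $\|\cos(kx^1)\|_{\bC^\alpha_\bba}\leq Ck^{\alpha/3}$ is arbitrarily small.
\end{remark}

The proof differs from that of \cite{CHZ} in three ways.
\begin{itemize}
\item Krylov's estimate comes first, and it is obtained by counting. In the region $\jb z\leq R$ the drift has size $R^\kappa$. It is a small perturbation on each of about $N=R^{2\kappa/(1+\alpha_b)}$ time intervals, and on each of them it changes $V$ by $O(N^{-1/2})$. The total change $O(N^{1/2})$ is $o(R)$ because $\kappa<1+\alpha_b$. This replaces the splitting of $b$ into a singular part and a part of linear growth, and the Lyapunov argument for the transformed process.
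\item The weighted PDE estimate is a consequence. Krylov's estimate bounds $u$, and one use of Duhamel's formula bounds its gradient. This replaces the localization of the PDE, the interpolation inequalities and the coupled Gronwall argument.
\item Uniqueness is proved directly for the unbounded drift, by testing against solutions of equations with \emph{smooth} coefficients. This removes the substitution formula for Young integrals, the It\^o formula for solutions of the singular PDE, and the gluing of martingale solutions.
\end{itemize}
Apart from textbook analysis and stochastic calculus, we quote only the backward Kolmogorov equation for smooth compactly supported data. No result of \cite{CHZ} and no Schauder theory is assumed.

\subsection{Background and motivation}

For non-degenerate noise, solutions in the sense of Definition \ref{def} go back to Bass and Chen \cite{BC01}, and uniqueness in a class defined by Krylov's estimate was proved by Zhang and Zhao \cite{ZZ17}; see also \cite{FIR17}. For a general drift the product $b\cdot\nabla u$ requires regularity above $-\frac12$. A condition on the divergence lowers this threshold, as shown by Hao and Zhang \cite{HZ23} and by Gr\"afner and Perkowski \cite{GP24}. A logarithmically corrected endpoint at regularity $-1$ is treated in \cite{CHZ26}.

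For kinetic equations, regularity above $-\frac12$ is covered in \cite{IPRT24,MP26}, enhanced drifts of regularity above $-\frac23$ in \cite{HZZZ24}, and critical Morrey drifts in \cite{JKY26}. The range $\alpha_b\in(-1,0)$ with growing drifts is due to \cite{CHZ}, and we know of no other proof. The growth is handled there by a decomposition of Gubinelli and Hofmanov\'a \cite{GH19}. In the form recorded in \cite[Remark 4.1]{CHZ}, it leaves a singular part of regularity $\alpha_b-\kappa$, which is subcritical only when $\kappa<1+\alpha_b-2/q_b$. Our time intervals are adapted to $b$, and so they cover all $\kappa<1+\alpha_b$ for finite $q_b$ as well.

Several ideas below are borrowed. The estimate for $b\cdot\nabla_vu$ is that of \cite{HZ23} and \cite[Lemma 2.8]{CHZ}; we reprove it with rescaled test functions, in the manner of Hairer \cite{Hai14}. That polynomial dependence on the norm of the drift overcomes the loss of weights was observed by Zhang, Zhu and Zhu \cite{ZZZ20} and used in \cite{HZZZ24,CHZ}. Partitions of time adapted to a control are standard in rough path theory and in quantitative Khasminskii and John--Nirenberg inequalities \cite{LL21,Le22}. Bounding a gradient by a supremum at a scale that depends on the point is the classical device of interior estimates; see \cite{XXZ26} for recent pointwise gradient bounds with unbounded singular coefficients. Lemma \ref{lemIto} is a weak form of It\^o's formula for Dirichlet processes \cite{Fol81,ZZ17}, proved by Young's argument \cite{You36}. Existence by compactness follows \cite{HZ23,CHZ}, and uniqueness by duality follows Stroock and Varadhan \cite{SV79}. Our contribution is the arrangement described above, chiefly Lemmas \ref{lemStopped}--\ref{lemGradient}.

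\subsection{Structure of the paper}

Section \ref{sec2} derives the analytic tools from one estimate on test functions. Section \ref{sec3} contains the a priori estimates and the proof of Theorem \ref{thmPDE}. Section \ref{sec4} proves Theorem \ref{thmSDE}; it does not use Subsection \ref{sec33}.

We write $A\lesssim B$ if $A\leq CB$, where $C$ depends only on $T$, $d$, $c_b$, the exponents involved and fixed auxiliary functions such as $\Gamma$. In Section \ref{sec4} further dependence is allowed where stated. We write $A\asymp B$ if $A\lesssim B\lesssim A$. Moreover:
\begin{itemize}
\item $\sL:=\Delta_v+v\cdot\nabla_x$, and $\sS$ is the Schwartz space on $\mR^{2d}$.
\item $\sD$ is the set of smooth (scalar or vector) functions on $[0,T]\times\mR^{2d}$ that vanish for large $|z|$.
\item $\chi_R(z):=\chi(\jb z/R)$ for $R\geq1$, where $\chi$ is smooth, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.
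\end{itemize}

\section{Preliminaries}\label{sec2}

\subsection{Weighted spaces and test functions}

The function $\jb z\asymp1+|z|_\bba$ has bounded derivatives of all positive orders, and $\jb{z+y}^\delta\lesssim\jb z^\delta\jb y^{|\delta|}$. For $r>0$ and $y=(y_1,y_2)\in\mR^{2d}$ put
$$r^\bba y:=(r^3y_1,ry_2),\qquad \varphi^r_z(y):=r^{-4d}\varphi\big(r^{-\bba}(y-z)\big).$$

Let $\omega$ be a smooth function, even in each of its two vector variables, with $\omega(\xi)=1$ for $|\xi|_\bba\leq1$ and $\omega(\xi)=0$ for $|\xi|_\bba\geq\frac43$. Let $\cR_0$ be the Fourier multiplier with symbol $\omega$, and $\cR_j$, $j\geq1$, the one with symbol $\omega(2^{-j\bba}\xi)-\omega(2^{-(j-1)\bba}\xi)$. The space $\bC^s_\bba(\rho_\delta)$ is defined by the norm
$$\sup_{j\geq0}2^{js}\|\rho_\delta\cR_jf\|_\infty,$$
to which $\|\rho_\delta\nabla_v^sf\|_\infty$ is added when $s\in\{0,1,2,\dots\}$. We have $f=\sum_j\cR_jf$ and
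\begin{equation}\label{blocks}
\cR_jf(z)=\jb{f,\phi_z^{2^{-j}}}\quad(j\geq0),\qquad \cR_jf=K_0^{2^{-j}}*\cR_jf\quad(j\geq1).
\end{equation}
Here $\phi\in\sS$ is one function for $j=0$ and another for all $j\geq1$. In the latter case $\hat\phi$ is supported in an annulus, and $K\in\sS$ is an even function with $\int K=0$ whose symbol is $1$ on that annulus.

We work with three norms:
$$\|f\|_{\alpha,\delta}:=\|f\|_{\bC^\alpha_\bba(\rho_\delta)}\ \ (-1<\alpha<0),\qquad \|u\|_{0,\delta}:=\|\rho_\delta u\|_\infty,\qquad \|u\|_{1,\delta}:=\sup_z\rho_\delta(z)[u](z),$$
where
$$[u](z):=|u(z)|+\sup_{0<|y|_\bba\leq1}\frac{|u(z+y)-u(z)|}{|y|_\bba}.$$
For vector fields, $\tn b_{\alpha,\delta}:=\|b\|_{\alpha,\delta}+\|\dv b\|_{\alpha,\delta}$. A third index, as in $\|f\|_{\alpha,\delta;q}$, denotes the $L^q$ norm in time. Thus {\bf(H)} gives $\tn b_{\alpha,\kappa;q}\lesssim1$ for every admissible pair. Clearly $\|uw\|_{1,\delta+\eta}\lesssim\|u\|_{1,\delta}\|w\|_{1,\eta}$, and for all $y,z$,
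\begin{equation}\label{lip}
|u(z+y)-u(z)|\lesssim\|u\|_{1,\delta}\jb z^\delta\jb y^{|\delta|}|y|_\bba .
\end{equation}

\begin{lemma}\label{lemTest}
Let $\alpha\in(-1,0)$, $\delta\in\mR$, $M:=|\delta|+4d+1$ and $0<r\leq1+T$. The pairing $\jb{f,\varphi^r_z}:=\sum_j\jb{\cR_jf,\varphi^r_z}$ satisfies
$$|\jb{f,\varphi^r_z}|\lesssim r^\alpha\jb z^\delta\|f\|_{\alpha,\delta}\|\varphi\|_{1,-M},$$
the series being absolutely convergent when the right side is finite.
\end{lemma}

\begin{proof}
Let both norms be $1$. Since $\jb\cdot^{-4d-1}$ is integrable, for any $\psi$,
$$|\jb{\cR_jf,\psi^r_z}|=\Big|\int\cR_jf(z+r^\bba y)\psi(y)\,\dif y\Big|\lesssim2^{-j\alpha}\jb z^\delta\|\psi\|_{0,-M}.$$
We can always take $\psi=\varphi$. If $j\geq1$ and $\varepsilon:=2^{-j}/r\leq1$, then by \eqref{blocks} the choice $\psi=K^\varepsilon_0*\varphi$ gives the same pairing, and $\|\psi\|_{0,-M}\lesssim\varepsilon$ by \eqref{lip} and $\int K=0$. Finally, $\sum_j2^{-j\alpha}(1\wedge(2^{-j}/r))\lesssim r^\alpha$.
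\end{proof}

\subsection{Products and approximation}

If $\|u\|_{1,\delta}<\infty$, Lemma \ref{lemTest} allows us to define
$$\jb{uf,\varphi}:=\jb{f,u\varphi}\quad(\varphi\in\sS),\qquad b\cdot\nabla_vu:=\dv(ub)-u\dv b.$$
For smooth $b$ and $u$ this is the usual product. By the Leibniz rule it is also the product written with Bony's decomposition in \cite{CHZ}.

\begin{lemma}\label{lemProduct}
For $\alpha\in(-1,0)$ and $\eta,\delta\in\mR$,
$$\|uf\|_{\alpha,\eta+\delta}\lesssim\|f\|_{\alpha,\eta}\|u\|_{1,\delta},\qquad \|b\cdot\nabla_vu\|_{\alpha,\eta+\delta}\lesssim\tn b_{\alpha,\eta}\|u\|_{1,\delta}.$$
\end{lemma}

\begin{proof}
Fix $z$ and $r=2^{-j}$, and let $w(y):=r^{-1}(u(z+r^\bba y)-u(z))$. By \eqref{lip}, $\|w\|_{1,|\delta|+1}\lesssim\jb z^\delta\|u\|_{1,\delta}$. Subtracting the constant $u(z)$ from $u$ does not change $b\cdot\nabla_vu$. Therefore
\begin{align*}
\cR_j(uf)(z)&=u(z)\jb{f,\phi^r_z}+r\jb{f,(w\phi)^r_z},\\
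\cR_j(b\cdot\nabla_vu)(z)&=-\jb{b,(w\nabla_v\phi)^r_z}-r\jb{\dv b,(w\phi)^r_z}.
\end{align*}
Apply Lemma \ref{lemTest} to each term.
\end{proof}

The cut-off functions satisfy, for $\eta\geq0$,
\begin{equation}\label{cutoff}
\|\chi_R\|_{1,-\eta}+\|\nabla_v\chi_R\|_{1,-\eta}\lesssim R^\eta,\qquad \|1-\chi_R\|_{1,1}+\|\nabla_v\chi_R\|_{1,1}\lesssim R^{-1}.
\end{equation}
Since $\dv(\chi_Rb)=\chi_R\dv b+b\cdot\nabla_v\chi_R$, the first estimate of Lemma \ref{lemProduct} gives
\begin{equation}\label{truncated}
\tn{\chi_Rb}_{\alpha,0}\lesssim R^\kappa\tn b_{\alpha,\kappa}.
\end{equation}

For a time-dependent distribution $f$, let $f_n:=f*\Gamma_n$. Let $\tilde f_n$ be obtained by extending $\chi_nf_n$ by zero outside $[0,T]$ and mollifying in time at scale $1/n$. We say that an admissible pair $(\bar\alpha,\bar q)$ lies \emph{below} $(\alpha,q)$ if $\bar\alpha<\alpha$ and $\bar q<q$. Every admissible pair has one below it.

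\begin{lemma}\label{lemApprox}
Let $(\bar\alpha,\bar q)$ lie below an admissible pair $(\alpha,q)$, and let $\|f\|_{\alpha,\delta;q}<\infty$. Then $f_n\in\mL^q_TC_b(\rho_\delta)$ and $\tilde f_n\in\sD$. For $g_n=f_n$ and for $g_n=\tilde f_n$,
$$\|g_n\|_{\alpha,\delta;q}\lesssim\|f\|_{\alpha,\delta;q},\qquad \|g_n-f\|_{\bar\alpha,\delta+1;\bar q}\to0.$$
The same holds with $\tn\cdot$ in place of $\|\cdot\|$.
\end{lemma}

\begin{proof}
Lemma \ref{lemTest} with $r=1$ bounds each spatial derivative of $f_n(t)$ by a multiple of $\jb z^\delta\|f(t)\|_{\alpha,\delta}$, which proves the first assertion. The same lemma gives $\|\nabla\cR_jf\|_{0,\delta}\lesssim2^{j(3-\alpha)}\|f\|_{\alpha,\delta}$. As $\Gamma_n$ is supported in a Euclidean ball of radius $O(1/n)$ about $0$, at each time
$$\|\cR_j(f_n-f)\|_{0,\delta}\lesssim2^{-j\alpha}\big(1\wedge(2^{3j}/n)\big)\|f\|_{\alpha,\delta}.$$
Together with \eqref{cutoff} and Lemma \ref{lemProduct}, this shows that $g=f_n$ and $g=\chi_nf_n$ satisfy
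$$\|g\|_{\alpha,\delta}+n^{(\alpha-\bar\alpha)/3}\|g-f\|_{\bar\alpha,\delta+1}\lesssim\|f\|_{\alpha,\delta}.$$
(In particular, $f$ is Bochner measurable in the weaker norm.) Mollification in time is a contraction on $L^q$ and $L^{\bar q}$, and it converges strongly to the identity on $L^{\bar q}$ because $\bar q<\infty$. For the divergence, the only additional term is $f_n\cdot\nabla_v\chi_n$, which is controlled by \eqref{cutoff}.
\end{proof}

\subsection{The kinetic semigroup}

Let $G\in\sS$ be the density of the non-degenerate Gaussian vector $\sqrt2(\int_0^1W_s\,\dif s,W_1)$, and put $S_t(x,v):=(x+tv,v)$. By Brownian scaling, the semigroup of $\sL$ is
$$P_tf(z)=\jb{f,G^{\sqrt t}_{S_tz}}.$$

\begin{lemma}\label{lemHeat}
For $\alpha\in(-1,0]$, $\delta\in\mR$, $t\in(0,T]$ and $k\in\{0,1\}$,
$$\|P_tf\|_{k,\delta}\lesssim t^{(\alpha-k)/2}\|f\|_{\alpha,\delta}.$$
\end{lemma}

\begin{proof}
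Applying $\nabla_x$ to $P_tf$ replaces $G$ by $-t^{-3/2}\nabla_xG$, and applying $\nabla_v$ replaces it by $-t^{-1/2}(\nabla_x+\nabla_v)G$. Since $\jb{S_tz}\asymp\jb z$, Lemma \ref{lemTest} (or direct integration if $\alpha=0$) gives
\begin{equation}\label{derivatives}
\|\nabla_x^i\nabla_v^lP_tf\|_{0,\delta}\lesssim t^{(\alpha-3i-l)/2}\|f\|_{\alpha,\delta},\qquad i,l\geq0.
\end{equation}
This bounds $P_tf$ and its increments in $v$. For an increment $y_1$ in $x$, use in addition $1\wedge(t^{-3/2}|y_1|)\leq t^{-1/2}|y_1|^{1/3}$.
\end{proof}

By H\"older's inequality, for admissible $(\alpha,q)$, $0\leq s\leq s'\leq T$ and $k\in\{0,1\}$,
\begin{equation}\label{gain}
\int_s^{s'}\|P_{t-s}f(t)\|_{k,\delta}\,\dif t\lesssim(s'-s)^{\frac{1+\beta-k}2}\|\mathbf 1_{[s,s']}f\|_{\alpha,\delta;q}.
\end{equation}

\section{PDEs with weighted drifts}\label{sec3}

In Subsections \ref{sec31} and \ref{sec32} we assume that $b,f\in\sD$, that $b$ satisfies {\bf(H)}, and that $(\alpha,q)$ is admissible and $\delta\in\mR$. The constants depend on $b$ only through $c_b$.

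Equation \eqref{SDE} now has a unique strong solution $Z$. Put $D_t:=\sup_{s\leq t}|V_s-v_0|$. Since $|X_t-x_0|\leq T(|v_0|\wedge|V_t|+2D_t)$, there is $C_0=C_0(T)\geq1$ such that
\begin{equation}\label{compare}
\jb{Z_t}\leq C_0(\jb{z_0}+D_t),\qquad \jb{z_0}\leq C_0(\jb{Z_t}+D_t).
\end{equation}

Let $Z^{s,z}$ be the solution started from $z$ at time $s$. We use the following classical fact, which requires no ellipticity \cite[Chapter 2]{Kry80}. For $\lambda\geq0$ and $T'\in(0,T]$, the function
\begin{equation}\label{FK}
u(s,z):=\bE\int_s^{T'}\e^{-\lambda(t-s)}f(t,Z^{s,z}_t)\,\dif t
\end{equation}
is a smooth solution of
\begin{equation}\label{backward}
\partial_su+\sL u-\lambda u+b\cdot\nabla_vu+f=0,\qquad u(T')=0.
\end{equation}
This $u$ and all its derivatives decay faster than any power of $\jb z$, uniformly in $s$. Indeed, the $z$-derivatives of $Z^{s,z}_t$ are bounded by deterministic constants, by Gronwall's inequality. By \eqref{compare} and the boundedness of $b$, the probability that $Z^{s,z}$ meets a given compact set decays faster than any power. Time derivatives are read off from the equation. In particular, all the norms of $u$ used below are finite.

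By It\^o's formula, \eqref{FK} is the only solution of \eqref{backward} with such decay, and for $s\leq s'\leq T'$,
\begin{equation}\label{duhamel}
u(s)=\e^{-\lambda(s'-s)}P_{s'-s}u(s')+\int_s^{s'}\e^{-\lambda(t-s)}P_{t-s}(b\cdot\nabla_vu+f)(t)\,\dif t.
\end{equation}

\subsection{Krylov's estimate for smooth drifts}\label{sec31}

Let $\tau_R:=\inf\{t:\jb{Z_t}\geq R\}\wedge T$. The next lemma is the main step of the paper.

\begin{lemma}\label{lemStopped}
For $p\geq2$, $R\geq\jb{z_0}$ and $0\leq t_0<t_1\leq T$,
$$\Big\|\sup_{t\in[t_0,t_1]}\Big|\int_{t_0\wedge\tau_R}^{t\wedge\tau_R}f(s,Z_s)\,\dif s\Big|\Big\|_{L^p}\lesssim R^\mu(t_1-t_0)^{\frac{1+\beta}2}\|f\|_{\alpha,\delta;q}\Big\|\sup_{t\leq\tau_R}\jb{Z_t}^\delta\Big\|_{L^p}.$$
\end{lemma}

\begin{proof}
Let $\|f\|_{\alpha,\delta;q}=1$, $\sigma:=t_1-t_0$ and $N\in\mathbb N$. Cut $[t_0,t_1]$ into $N$ intervals of equal mass for each of the three measures
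$$\dif t,\qquad \|f(t)\|_{\alpha,\delta}^q\,\dif t,\qquad \tn{b(t)}_{\alpha,\kappa}^q\,\dif t$$
(only for the first if $q=\infty$). The common refinement has at most $3N$ intervals $I$. By \eqref{truncated}, each of them satisfies
$$|I|\leq\sigma/N,\qquad \|\mathbf 1_If\|_{\alpha,\delta;q}\leq N^{-1/q},\qquad \tn{\mathbf 1_I\chi_Rb}_{\alpha,0;q}\lesssim R^\kappa N^{-1/q}.$$

Fix $I=[s_0,s_1]$. Let $u$ solve \eqref{backward} with drift $\chi_Rb$, $\lambda=0$ and $T'=s_1$, and put $U_k:=\sup_{s\in I}\|u(s)\|_{k,\delta}$. By \eqref{duhamel} with $s'=s_1$, \eqref{gain} and Lemma \ref{lemProduct},
\begin{equation}\label{absorb}
U_k\leq C_1(\sigma/N)^{\frac{1+\beta-k}2}N^{-1/q}\,(1+R^\kappa U_1),\qquad k=0,1,
\end{equation}
where $C_1$ does not depend on $N$, $R$ or $I$. Since $\frac\beta2+\frac1q=\frac{1+\alpha}2$, the case $k=1$ gives
$$R^\kappa U_1\leq C_1T^{\beta/2}R^\kappa N^{-\frac{1+\alpha}2}(1+R^\kappa U_1).$$
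Choose $N\asymp R^{2\kappa/(1+\alpha)}$ so that the factor before the bracket is at most $\frac12$. Then $R^\kappa U_1\leq1$, so the last factor in \eqref{absorb} is at most $2$.

Up to time $\tau_R$ the drifts $b$ and $\chi_Rb$ agree along $Z$. Hence, for $t\in I$ and on the event $\{s_0\leq\tau_R\}$, It\^o's formula gives
$$\int_{s_0}^{t\wedge\tau_R}f(s,Z_s)\,\dif s=u(s_0,Z_{s_0})-u(t\wedge\tau_R,Z_{t\wedge\tau_R})+\sqrt2\int_{s_0}^{t\wedge\tau_R}\nabla_vu(s,Z_s)\cdot\dif W_s.$$
Off this event $I$ contributes nothing. By the Burkholder--Davis--Gundy inequality, the contribution of $I$ is at most a constant times $\|\sup_{t\leq\tau_R}\jb{Z_t}^\delta\|_{L^p}$ times
$$U_0+|I|^{1/2}U_1\lesssim(\sigma/N)^{\frac{1+\beta}2}N^{-1/q}=\sigma^{\frac{1+\beta}2}N^{-1-\alpha/2}.$$
Sum over the at most $3N$ intervals, and note that $N^{-\alpha/2}\asymp R^\mu$.
\end{proof}

\begin{lemma}\label{lemKrylov}
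Estimates \eqref{krylov} and \eqref{moment} hold for $b,f\in\sD$.
\end{lemma}

\begin{proof}
Put $\gamma:=\kappa/(1+\alpha_b)<1$. Apply Lemma \ref{lemStopped} on $[0,T]$ to the components of $b$, with $(\alpha,q,\delta)=(\alpha_b,q_b,\kappa)$. For this choice $\mu+\kappa=\gamma$, so
$$\|D_{\tau_R}\|_{L^p}\lesssim R^\gamma,\qquad R\geq\jb{z_0}.$$
Let $Y:=D_T/\jb{z_0}^\gamma$. Given $y\geq1$, take $R:=3C_0y\jb{z_0}$. If $D_{\tau_R}<y\jb{z_0}^\gamma$, then $\jb{Z_{\tau_R}}<R$ by \eqref{compare}, so $\tau_R=T$ and $Y<y$. Hence, by Chebyshev's inequality,
$$\bP(Y\geq y)\leq\bP\big(D_{\tau_R}\geq y\jb{z_0}^\gamma\big)\lesssim y^{-p(1-\gamma)}.$$
As $p$ is arbitrary, every moment of $Y$ is bounded uniformly in $z_0$.

By \eqref{compare}, $\jb{Z_t}\leq C_0(1+Y)\jb{z_0}$, and either $\jb{z_0}\leq2C_0\jb{Z_t}$ or $\jb{z_0}^{1-\gamma}\leq2C_0Y$. Since $\jb{Z_t}\geq1$, it follows that
$$H:=\sup_{t\leq T}\Big(\frac{\jb{Z_t}}{\jb{z_0}}\vee\frac{\jb{z_0}}{\jb{Z_t}}\Big)\lesssim1+Y^{1/(1-\gamma)}.$$
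So every moment of $H$ is bounded uniformly in $z_0$. This proves \eqref{moment} for both signs of $\delta$.

Now let $(\alpha,q)$ and $\delta$ be arbitrary. On $\{2^{k-1}\leq H<2^k\}$ we have $\tau_R=T$ for $R=2^k\jb{z_0}$. By H\"older's inequality, Lemma \ref{lemStopped} with exponent $2p$, and \eqref{moment},
$$\Big\|\int_{t_0}^{t_1}f(t,Z_t)\,\dif t\Big\|_{L^p}\lesssim\sum_{k\geq1}\bP(H\geq2^{k-1})^{\frac1{2p}}\,2^{k\mu}\jb{z_0}^{\mu+\delta}(t_1-t_0)^{\frac{1+\beta}2}\|f\|_{\alpha,\delta;q}.$$
The moment bounds for $H$ make the series converge uniformly in $z_0$, which gives \eqref{krylov}.
\end{proof}

The starting time played no role: the lemma holds for $Z^{s,z}$ on $[s,T]$ with the same constants.

\subsection{The gradient estimate}\label{sec32}

\begin{lemma}\label{lemGradient}
Let $u$ solve \eqref{backward} with $T'=T$. Then, uniformly in $\lambda\geq0$,
$$\|u\|_{1,\nu-\kappa;\infty}\lesssim\|f\|_{\alpha,\delta;q}.$$
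\end{lemma}

\begin{proof}
Let $\|f\|_{\alpha,\delta;q}=1$ and $U:=\|u\|_{1,\nu-\kappa;\infty}<\infty$. By \eqref{FK} and Lemma \ref{lemKrylov}, applied on $[s,T]$ to $\e^{-\lambda(t-s)}f(t)$, we have $\|u\|_{0,\delta+\mu;\infty}\lesssim1$.

For $h\in(0,T]$ use \eqref{duhamel} with $s'=(s+h)\wedge T$. Its first term vanishes if $s'=T$, and otherwise is bounded by Lemma \ref{lemHeat} with $\alpha=0$. The integral is bounded by \eqref{gain} and Lemma \ref{lemProduct}. Thus, for all $s$, $z$ and $h$,
$$[u(s)](z)\lesssim h^{-1/2}\jb z^{\delta+\mu}+h^{\beta/2}\jb z^{\nu}U+\jb z^\delta.$$
Take $h=\varepsilon\jb z^{-2\kappa/\beta}$ with $\varepsilon\in(0,T]$. Since $\delta+\mu+\kappa/\beta\leq\nu-\kappa$, we obtain $U\lesssim\varepsilon^{-1/2}+\varepsilon^{\beta/2}U+1$. A small $\varepsilon$ gives $U\lesssim1$.
\end{proof}

\subsection{Solvability for distributional data}\label{sec33}

Put
$$\sI^\lambda f(s):=\int_s^T\e^{-\lambda(t-s)}P_{t-s}f(t)\,\dif t.$$
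Schauder estimates without drift are well known (see \cite{HZZZ24}). We include a proof of the version that we need.

\begin{lemma}\label{lemFree}
For admissible $(\alpha,q)$, $\delta\in\mR$ and $\theta\in[0,2-\frac2q)$, uniformly in $\lambda\geq0$,
$$(1+\lambda)^{\theta/2}\|\sI^\lambda f\|_{\mL^\infty_T\bC^{1+\beta-\theta}_\bba(\rho_\delta)}\lesssim\|f\|_{\alpha,\delta;q}.$$
\end{lemma}

\begin{proof}
We first show that, with $r=2^{-j}$ and $t\in(0,T]$,
\begin{equation}\label{blockheat}
\|\cR_jP_tg\|_{0,\delta}\lesssim r^\alpha(1+t/r^2)^{\alpha/2-1}\|g\|_{\alpha,\delta}.
\end{equation}
If $h:=t/r^2\leq1$, then $S_tr^\bba=r^\bba S_h$ and a change of variables give
$$\cR_jP_tg(z)=\jb{g,\psi^r_{S_tz}},\qquad \psi:=(\phi\circ S_{-h})*G_0^{\sqrt h}.$$
These $\psi$ form a bounded subset of $\sS$, so Lemma \ref{lemTest} applies. If $t>r^2$ and $j\geq1$, then $\phi$ annihilates affine functions. Taylor's formula and \eqref{derivatives} give
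$$\|\cR_jP_tg\|_{0,\delta}\lesssim r^3\|\nabla_xP_tg\|_{0,\delta}+r^2\|\nabla_v^2P_tg\|_{0,\delta}\lesssim r^2t^{\alpha/2-1}\|g\|_{\alpha,\delta}.$$
The remaining case $j=0$, $1<t\leq T$ follows from Lemma \ref{lemHeat}.

Let $q'$ be conjugate to $q$. The $L^{q'}(0,T)$ norm of $\e^{-\lambda t}(1+t/r^2)^{\alpha/2-1}$ is at most a constant times
$$(\lambda+r^{-2})^{-1/q'}\lesssim(1+\lambda)^{-\theta/2}r^{2/q'-\theta}.$$
Since $\alpha+2/q'=1+\beta$, \eqref{blockheat} and H\"older's inequality give the required bound for each block. If $k:=1+\beta-\theta$ is $0$ or $1$, the norm contains one more term. It is bounded by Lemma \ref{lemHeat}, because $\|\e^{-\lambda t}t^{(\alpha-k)/2}\|_{L^{q'}(0,T)}\lesssim(1+\lambda)^{-\theta/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmPDE}]
We have $\|u\|_{1,\eta}\lesssim\|u\|_{\bC^1_\bba(\rho_\eta)}$. Indeed, increments in $v$ are controlled by $\nabla_vu$, and for increments in $x$ one sums over the blocks, using $\sum_j2^{-j}(1\wedge2^{3j}|y_1|)\lesssim|y_1|^{1/3}$. So $b\cdot\nabla_vu$ is defined on the stated class.

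The substitution $(t,x)\mapsto(T-t,-x)$ preserves all norms and turns \eqref{PDE} into \eqref{backward} with $T'=T$. The weak form of this equation is equivalent to
\begin{equation}\label{mild}
u=\sI^\lambda(b\cdot\nabla_vu+f).
\end{equation}
To obtain \eqref{mild}, test against $t\mapsto\e^{-\lambda(t-s)}P_{t-s}^*\varphi$, which is a smooth path in $\sS$ for $\varphi\in\sS$; for the converse, differentiate. Fix $(\bar\alpha,\bar q)$ below $(\alpha,q)$.

\emph{Existence.} Let $u_n$ solve \eqref{backward} with drift $\tilde b_n$ and source $\tilde f_n$. By Lemmas \ref{lemApprox} and \ref{lemGradient}, $\|u_n\|_{1,\nu-\kappa;\infty}\lesssim\|f\|_{\alpha,\delta;q}$. The difference $u_n-u_m$ solves \eqref{backward} with drift $\tilde b_n$ and source
$$\tilde f_n-\tilde f_m+(\tilde b_n-\tilde b_m)\cdot\nabla_vu_m\in\sD.$$
By Lemmas \ref{lemProduct} and \ref{lemApprox}, this source tends to $0$ in $\|\cdot\|_{\bar\alpha,\nu+1;\bar q}$ as $n,m\to\infty$. By Lemma \ref{lemGradient}, $u_n$ converges in $\|\cdot\|_{1,\eta;\infty}$ for some $\eta$. The limit $u$ inherits the bound on $u_n$, and it satisfies \eqref{mild} by Lemma \ref{lemProduct} and \eqref{gain}. Hence $\|b\cdot\nabla_vu+f\|_{\alpha,\nu;q}\lesssim\|f\|_{\alpha,\delta;q}$, and Lemma \ref{lemFree} gives \eqref{schauder}. The choice $\theta=\beta$ shows that $u\in\mL^\infty_T\bC^1_\bba(\rho_\nu)$.

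\emph{Uniqueness.} Suppose that $\|u\|_{1,\eta;\infty}<\infty$ and $u=\sI^\lambda g$ with $g:=b\cdot\nabla_vu$. By \eqref{gain} and Lemma \ref{lemApprox}, $w_n:=\sI^\lambda\tilde g_n$ tends to $u$ in $\|\cdot\|_{1,\eta+\kappa+1;\infty}$. On the other hand, $w_n$ solves \eqref{backward} with drift $\tilde b_n$ and source $\tilde g_n-\tilde b_n\cdot\nabla_vw_n\in\sD$. This source tends to $g-b\cdot\nabla_vu=0$ in $\|\cdot\|_{\bar\alpha,\eta+2\kappa+2;\bar q}$. By Lemma \ref{lemGradient}, $w_n\to0$ pointwise, so $u=0$.
\end{proof}

\section{Well-posedness of SDEs with distributional drifts}\label{sec4}

In this section $b$ is any drift satisfying {\bf(H)}. By Lemma \ref{lemApprox}, the drifts $\tilde b_n\in\sD$ satisfy {\bf(H)} with a common bound. So Lemmas \ref{lemKrylov} and \ref{lemGradient} apply to them uniformly in $n$.

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{thmSDE}\,{\rm(i)}]
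Let $Z^n$ solve \eqref{SDE} with drift $\tilde b_n$. Lemma \ref{lemKrylov}, with $f=\tilde b_n$, gives $\|Z^n_t-Z^n_s\|_{L^4}\leq C_{z_0}|t-s|^{1/2}$. By Kolmogorov's tightness criterion, $(Z^n,W)$ converges in law along a subsequence to a continuous process, which we denote by $(Z,W)$. The relation $X_t=x_0+\int_0^tV_s\,\dif s$ passes to the limit. So does the independence of the increments of $W$ after time $s$ from $(Z,W)|_{[0,s]}$. Thus $W$ is a Brownian motion in the filtration generated by $(Z,W)$.

The expectation of a nonnegative continuous functional of the path is lower semicontinuous under convergence in law. Hence $Z$ satisfies \eqref{moment}, and \eqref{krylov} for $f\in\sD$. For $f$ as in the theorem, $\int_0^T\sup_{|z|\leq R}|\tilde f_n-f|(t,z)\,\dif t\to0$ for each $R$, because $f\in\mL^1_TC_b(\rho_\delta)$. So \eqref{krylov} extends to $f$ by Fatou's lemma and Lemma \ref{lemApprox}.

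It remains to identify the drift. Take $(\alpha,q)$ below $(\alpha_b,q_b)$. By lower semicontinuity along the subsequence and Lemma \ref{lemKrylov},
\begin{align*}
\Big\|V_t-v_0-\sqrt2\,W_t-\int_0^t\tilde b_m(s,Z_s)\,\dif s\Big\|_{L^2}
&\leq\liminf_n\Big\|\int_0^t(\tilde b_n-\tilde b_m)(s,Z^n_s)\,\dif s\Big\|_{L^2}\\
&\leq C_{z_0}\|b-\tilde b_m\|_{\alpha,\kappa+1;q}.
\end{align*}
By \eqref{krylov}, replacing $\tilde b_m$ by $b_m$ on the left costs at most $C_{z_0}\|\tilde b_m-b_m\|_{\alpha,\kappa+1;q}$. Both bounds tend to $0$ by Lemma \ref{lemApprox}. So $(Z,W)$ is a weak solution.
\end{proof}

\subsection{Uniqueness}

Let $(Z,W)$ be a weak solution as in Theorem \ref{thmSDE}\,(ii). That is, for some $(\alpha,q)$ below $(\alpha_b,q_b)$, all $t_0<t_1$ and all $f\in\mL^1_TC_b\cap\mL^q_T\bC^\alpha_\bba$,
\begin{equation}\label{class}
\Big\|\int_{t_0}^{t_1}f(t,Z_t)\,\dif t\Big\|_{L^2}\leq C(t_1-t_0)^{\frac{1+\beta}2}\|f\|_{\alpha,0;q}.
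\end{equation}
From now on constants may depend on this $C$.

\begin{lemma}\label{lemIto}
Let $u$ be smooth on $[0,T]\times\mR^{2d}$, and bounded together with all its derivatives. For $s\in[0,T]$, in probability as $m\to\infty$,
$$\int_s^T(\partial_tu+\sL u+b_m\cdot\nabla_vu)(t,Z_t)\,\dif t\to u(T,Z_T)-u(s,Z_s)-\sqrt2\int_s^T\nabla_vu(t,Z_t)\cdot\dif W_t.$$
\end{lemma}

\begin{proof}
Put $A^m_t:=\int_0^tb_m(r,Z_r)\,\dif r$ and $Z^m:=(X,v_0+A^m+\sqrt2\,W)$. This is a semimartingale, and $Z^m_t-Z_t\to0$ in $L^2$ for each $t$ by Definition \ref{def}. By It\^o's formula,
\begin{align*}
u(T,Z^m_T)-u(s,Z^m_s)&=\int_s^T(\partial_tu+\Delta_vu+V_t\cdot\nabla_xu)(t,Z^m_t)\,\dif t\\
&\quad+\int_s^T\nabla_vu(t,Z^m_t)\cdot(\dif A^m_t+\sqrt2\,\dif W_t).
\end{align*}
Replace $Z^m$ by $Z$ throughout. In every term except the $\dif A^m$ integral, the error tends to $0$ in probability by dominated convergence and It\^o's isometry. It remains to show the same for
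$$J^m:=\int_s^Tg^m_t\cdot\dif A^m_t,\qquad g^m_t:=\nabla_vu(t,Z^m_t)-\nabla_vu(t,Z_t).$$

It suffices to work on $\Omega_R:=\{\sup_{t\leq T}\jb{Z_t}\leq R\}$ for fixed $R$. On this event $b_m$ may be replaced by $\chi_Rb_m$ in $A^m$. By \eqref{class}, \eqref{truncated} and Lemma \ref{lemApprox}, uniformly in $m$,
$$\|A^m_t-A^m_{t'}\|_{L^2(\Omega_R)}\leq C_R|t-t'|^{\frac{1+\beta}2}.$$
The limit of $A^m$ obeys the same bound. Hence $\|g^m_t-g^m_{t'}\|_{L^2(\Omega_R)}\leq C_{R,u}|t-t'|^{1/2}$.

Let $J^m_k$ be the left-point Riemann sum for $J^m$ over $2^k$ equal intervals. The difference $J^m_{k+1}-J^m_k$ is a sum of $2^k$ products of an increment of $g^m$ and an increment of $A^m$. By the Cauchy--Schwarz inequality its $L^1(\Omega_R)$ norm is at most $C_{R,u}2^{-k\beta/2}$. Since $g^m$ is continuous and $A^m$ is absolutely continuous, $J^m_k\to J^m$ pathwise as $k\to\infty$. Therefore
$$\|J^m\|_{L^1(\Omega_R)}\leq\|J^m_k\|_{L^1(\Omega_R)}+C_{R,u}2^{-k\beta/2}.$$
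For fixed $k$ the first term tends to $0$ as $m\to\infty$, because $g^m_t\to0$ in $L^2$. Now let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSDE}\,{\rm(ii)}]
Fix $f\in\sD$. Let $u_n$ solve \eqref{backward} with drift $\tilde b_n$, source $f$, $\lambda=0$ and $T'=T$. These functions do not depend on the weak solution. Since $f$ has compact support, we may take $\delta$ as negative as we wish in Lemma \ref{lemGradient}. Thus
$$\sup_n\|u_n\|_{1,-\kappa-1;\infty}<\infty.$$
This decay cancels the growth of the drift, which is why the unweighted estimate \eqref{class} is enough. Indeed,
$$\partial_tu_n+\sL u_n+b_m\cdot\nabla_vu_n=-f+(b_m-\tilde b_n)\cdot\nabla_vu_n.$$
The last term belongs to $\mL^1_TC_b$, and by Lemma \ref{lemProduct},
$$\|(b_m-\tilde b_n)\cdot\nabla_vu_n\|_{\alpha,0;q}\leq C_f\tn{b_m-\tilde b_n}_{\alpha,\kappa+1;q}.$$
Let $m\to\infty$ with $n$ fixed. Lemma \ref{lemIto}, Fatou's lemma and \eqref{class} give
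$$\Big\|\int_s^Tf(t,Z_t)\,\dif t-u_n(s,Z_s)-\sqrt2\int_s^T\nabla_vu_n(t,Z_t)\cdot\dif W_t\Big\|_{L^2}\leq C_f\tn{b-\tilde b_n}_{\alpha,\kappa+1;q}.$$
The right side tends to $0$ by Lemma \ref{lemApprox}. So for every bounded $\sF_s$-measurable $F$,
\begin{equation}\label{duality}
\bE\Big[F\int_s^Tf(t,Z_t)\,\dif t\Big]=\lim_{n\to\infty}\bE\big[F\,u_n(s,Z_s)\big].
\end{equation}

Suppose that two solutions in the class give the same law to $(Z_{s_0},\dots,Z_{s_k})$, where $0=s_0<\dots<s_k<T$. This is true for $k=0$. In \eqref{duality} take $s=s_k$, let $F$ be a bounded Borel function of this vector, and let $f(t,z)=\psi(t)\varphi(z)$ with $\psi$ smooth and $\varphi\in C_c^\infty(\mR^{2d})$. The right side is the same for both solutions. Since $\psi$ is arbitrary and $t\mapsto\bE[F\varphi(Z_t)]$ is continuous, the law of $(Z_{s_0},\dots,Z_{s_k},Z_t)$ is the same for every $t\in(s_k,T]$. By induction the law of $Z$ is unique. Finally, Definition \ref{def} expresses $W_t$ as a limit in probability of fixed functionals of $Z$, so the law of $(Z,W)$ is unique too.
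\end{proof}

\end{document}
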